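# Degrees of freedom of the MISO broadcast channel with alternating CSIT: exact formulas and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user MISO broadcast channel in which the transmitter's knowledge of each user's channel alternates between perfect and none. We determine the sum degrees of freedom (DoF) for every $K$ and every pattern of alternation, and the whole DoF region for three users. We then show that, for every $m$, the almost entropic cone on $m$ variables, truncated, is a section of the DoF region of some pattern. Hence the DoF region need not be a polytope, linear precoding need not achieve it, and membership in it is undecidable. The converses rest on a structure lemma: where its channel is unknown to the transmitter, a receiver in effect decodes the leading digits of the whole input and ignores the rest.

## 1. Introduction

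### Model

A transmitter with $M\ge K\ge2$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ single-antenna users. At time $\tau$, user $k$ receives $G_{k,\tau}X_\tau$ plus noise. The noises and the entries of the row vectors $G_{k,\tau}$ are i.i.d. $\mathcal{CN}(0,1)$. The inputs satisfy $\sum_{\tau\le n}\|X_\tau\|^2\le n\rho$. The receivers know all channels.

The channel state information at the transmitter (CSIT) follows a *pattern*. This is a known sequence of states $A_\tau\subseteq[K]$ with limiting frequencies $\lambda_A$. If $k\in A_\tau$, the transmitter knows $G_{k,\tau}$ at time $\tau$, and we say that $k$ is P. Otherwise it never learns $G_{k,\tau}$, and $k$ is N. The marginals are $\lambda^k=\sum_{A\ni k}\lambda_A$.

The DoF region $\mathcal D$ is the closure of the set of limits of $(R_k/\log\rho)_k$ over achievable rates as $\rho\to\infty$. Logarithms are to base 2. This is the model of Rassouli, Hao and Clerckx [1], with Rayleigh fading and with their third state, delayed CSIT (D), unused.

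### Previous results

- Tandon, Jafar, Shamai and Poor [3] found the region for two users with symmetric P/D/N patterns.
- Davoodi and Jafar [4] introduced aligned image sets and proved that the fixed pattern PN has sum DoF 1.
- Rassouli, Hao and Clerckx [1,2] gave $K$-user outer bounds, tight for particular patterns, and showed that marginals do not determine the region for $K\ge3$. When the users take turns being the only P user, their inequalities bound the sum DoF by $8/5$ for $K=3$ and by $12/7$ for $K=4$. They state the general characterization as open.
- The region is known when the states are nested; see Joudeh and Clerckx [6].
- Lashgari, Tandon and Avestimehr [5] found the three-user region for fixed P/D/N states, restricted to linear schemes.

To my knowledge, even the three-user sum DoF was not known for general P/N patterns.

### New results

**Theorem 1 (sum DoF).** For every $K$ and every pattern, the sum DoF equals
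$$\sum_A\lambda_A|A|+\min_{j\in[K]}\ \min_{0\le\alpha\le1/2}\Big[\alpha\lambda_{\{j\}}+\sum_{A\not\ni j}\lambda_A(1-\alpha|A|)^+\Big].\tag{1}$$
If no $\lambda_{\{j\}}$ exceeds half of $s=\sum_k\lambda_{\{k\}}$, this is $\sum_A\lambda_A|A|+\lambda_\emptyset+s/2$.

For the round-robin pattern above, the sum DoF is therefore $3/2$ for every $K$.

An *allocation* is a family $y_{A,o}\ge0$, indexed by $o\notin A$, with $\sum_oy_{A,o}\le\lambda_A$. Put $y_o=\sum_Ay_{A,o}$ and $c_{ok}=\sum_{A\ni k}y_{A,o}$. For an ordered subset $\sigma$ of the users, put
$$F_\sigma(y)=\sum_{k\in\sigma}(\lambda^k+y_k)-\sum_{o\text{ before }k\text{ in }\sigma}c_{ok}.$$

**Theorem 2 (three users).** For $K=3$ and every pattern, a vector $d\ge0$ lies in $\mathcal D$ if and only if some allocation $y$ satisfies $\sum_{k\in\sigma}d_k\le F_\sigma(y)$ for all ordered subsets $\sigma$.

The *almost entropic cone* $\overline\Gamma{}^*_m$ is the closure of the set of vectors $(H(\xi_S))_{S\subseteq[m]}$, where $\xi_1,\dots,\xi_m$ are finite-valued random variables. It is a convex cone [7]. Let $Q_m$ be the polytope of set functions with $g(\emptyset)=0$ and $0\le g(S)\le g([m])\le1$.

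**Theorem 3 (universality).** Given $m$, one can compute a number $K$, a periodic pattern with all marginals equal to $1/2$, and an injective rational affine map $g\mapsto d(g)$, such that for all $g\in Q_m$,
$$d(g)\in\mathcal D\iff g\in\overline\Gamma{}^*_m .$$

**Corollary 4.**

1. No algorithm decides, given $K$, a periodic pattern and a rational vector $d$, whether $d\in\mathcal D$.
2. There is a pattern with 685 users whose DoF region is not a polytope.
3. For the same pattern, linear schemes do not achieve the whole DoF region.

Part 1 uses Yashfe's theorem [9] that no algorithm decides, given $m$ and an integer vector, whether the vector lies in $\overline\Gamma{}^*_m$. Part 2 uses Matúš's theorem [8] that $\overline\Gamma{}^*_4$ is not polyhedral.

P/N patterns are special P/D/N patterns. So the general problem posed in [1,2] has no algorithmic solution, even with symmetric marginals. Theorems 1 and 2 do not cover delayed CSIT.

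## 2. Packet schemes

All our schemes use one building block. Take a fraction $z$ of the time, all in one state $A$. A *packet* for this time has $zn(\log\rho-O(1))$ bits and is sent with a Gaussian codebook of power $\rho/K^2$.

Send a packet to each $k\in A$ on a unit beam orthogonal to the channels of the other users in $A$. Optionally, send one more packet to a user $o\notin A$ on a unit beam orthogonal to all channels in $A$. We call $o$ the *owner* of this time.

Each beam is independent of its user's channel, so each effective gain is $\mathcal{CN}(0,1)$. The users in $A$ decode directly. The owner decodes provided it knows all the other packets sent in this time, which it subtracts. Decoding takes place at the end of the block, so the order of the times is irrelevant.

## 3. What a receiver can decode

### Conventions

Fix $d\in\mathcal D$ and a sequence of codes with $n,\rho\to\infty$, vanishing error, and $H(W_k)/(n\log\rho)\to d_k$. We may take the encoders to be deterministic.

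All entropies are conditioned on all channels. A quantity is *negligible* if it is $o(n\log\rho)$, and $\lesssim$ means $\le$ up to a negligible term. One variable *determines* another if the conditional entropy is negligible.

The input depends only on the messages and the P channels. An optimal decoder therefore ignores the N channels of other users. So we may give all N users at time $\tau$ the same channel $G_\tau$, without changing any user's error probability.

Floors act on each real coordinate. Put
$$Y_{k,\tau}=\lfloor G_{k,\tau}X_\tau\rfloor,\qquad N_\tau=\lfloor G_\tau X_\tau\rfloor .$$
Thus $Y_{k,\tau}=N_\tau$ for $k\notin A_\tau$. We call these variables the outputs.

Let $\Lambda=\lceil\frac12\log\rho\rceil$. For a *level* $\ell\in\{0,\dots,\Lambda\}$, write $[x]_\ell=\lfloor x/2^\ell\rfloor$. An output $Y$ splits into its *top* $[Y]_\ell$ and its *bottom* $Y\bmod2^\ell$. For a vector of levels $\ell=(\ell_\tau)$ we apply this at each time, and write $|\ell|=\sum_\tau\ell_\tau$.

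We use four elementary facts.

**(F1)** $Y_k$ determines $W_k$. The received signal differs from $Y_{k,\tau}$ by the noise and a term of squared modulus at most 2. It therefore carries at most $n\log3$ further bits about $W_k$, and Fano's inequality applies.

**(F2)** Any random level vector has entropy at most $n\log(\Lambda+1)$, which is negligible. So we may condition on it freely. Also, $[X]_\Lambda$ has entropy $O(n)$, because it is a lattice point in a ball of radius $O(\sqrt n)$ in $\mathbb R^{2Mn}$.

**(F3)** $[X]_\ell$ determines the tops of all outputs at levels $\ell$. Indeed, given $[X_\tau]_{\ell_\tau}$, the top of an output with channel $G$ takes at most $(2+\sqrt{2M}\|G\|)^2$ values. In particular, all tops at level $\Lambda$ have negligible entropy.

**(F4)** A bottom at level $\ell$ takes $4^\ell$ values. Given $[Y]_\Lambda$, a top takes $4^{\Lambda-\ell}$ values.

### The entropy seen through an unknown channel

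The next lemma refines the collision estimate of [4]. The optimization over scales is analogous to dimension profiles in projection theory [10].

**Lemma 5.** Let $T$ be a set of times. Let $J$ be a function of the messages and of the channels other than $G_T=(G_\tau)_{\tau\in T}$. There is a random level vector $\ell$ on $T$ with
$$H([X_T]_\ell\mid\ell,J)+2\,\mathbb E|\ell|\ \lesssim\ H(N_T\mid J).\tag{2}$$

*Proof.* Fix $J$, $[X_T]_\Lambda$ and the channels other than $G_T$. Then $X_T$ has a finitely supported law $\mu$ and is independent of $G_T$. Let $B_\ell(x)$ be the box of all $x'$ such that $[x']_\ell$ and $[x]_\ell$ differ by at most 1 in each real coordinate.

For $x,x'$ in the support of $\mu$, let $\ell_\tau\ge0$ be least with $\|x_\tau-x'_\tau\|_\infty\le2^{\ell_\tau}$, the norm being over real coordinates. Then $\ell_\tau\le\Lambda$ and $x'\in B_\ell(x)$. Equality of $\lfloor G_\tau x_\tau\rfloor$ and $\lfloor G_\tau x'_\tau\rfloor$ forces $|G_\tau(x_\tau-x'_\tau)|^2\le2$. This has probability at most
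$$\min\{1,\ 2/\|x_\tau-x'_\tau\|^2\}\le8\cdot4^{-\ell_\tau}.$$
These events are independent over $\tau$. Grouping the points $x'$ by their level vectors gives
$$\mathbb E_{G_T}\,\mu\{x':N_T(x')=N_T(x)\}\le(8\Lambda+8)^{|T|}\max_\ell4^{-|\ell|}\mu(B_\ell(x)).$$
Let $\ell=\ell(x)$ be a maximizer. By Jensen's inequality,
$$H(N_T\mid G_T)\ge\mathbb E[-\log\mu(B_\ell(X_T))]+2\,\mathbb E|\ell|-|T|\log(8\Lambda+8).$$

For fixed $\ell$, the boxes are indexed by the values of $[x]_\ell$, and each point lies in $9^{M|T|}$ of them. So $9^{-M|T|}\mu(B_\ell(\cdot))$ is a probability distribution on those values. Gibbs' inequality gives
$$H([X_T]_\ell\mid\ell)\le\mathbb E[-\log\mu(B_\ell(X_T))]+M|T|\log9 .$$
Combine the two bounds and average over what was fixed. By (F2), the conditioning on $[X_T]_\Lambda$ can be removed. ∎

By (F3) and (F4), the left side of (2) bounds the entropy of any choice of one output per time, up to a negligible term. Hence, for any fixed users $k_\tau$,
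$$H\big((Y_{k_\tau,\tau})_{\tau\in T}\mid J\big)\lesssim H(N_T\mid J).\tag{3}$$
This is the Davoodi–Jafar inequality. The next consequence of (2) is what yields exact answers.

**Lemma 6 (decode or ignore).** Let $Y_k^{P}$ be the outputs of user $k$ at its P times, and let $T$ be its N times. There is a random level vector $\ell^k$ on $T$ such that $(Y_k^P,[N_T]_{\ell^k})$ determines both $W_k$ and $[X_T]_{\ell^k}$.

*Proof.* Apply Lemma 5 with $J=(W_k,Y_k^P)$, and condition on the resulting $\ell$. Write $N^\uparrow,N^\downarrow$ for the top and bottom of $N_T$. By (F3),
$$H([X_T]_\ell\mid J)\gtrsim H(N^\uparrow\mid J)+H([X_T]_\ell\mid N^\uparrow,J).$$
Substitute this in (2) and cancel $H(N^\uparrow\mid J)$:
$$H([X_T]_\ell\mid N^\uparrow,J)+\big[2\,\mathbb E|\ell|-H(N^\downarrow\mid N^\uparrow,J)\big]\lesssim0 .$$
By (F4), the bracket is at least $I(W_k;N^\downarrow\mid N^\uparrow,Y_k^P)\ge0$. So this mutual information and the first term are both negligible. By (F1), $(Y_k^P,N^\uparrow)$ determines $W_k$. It therefore determines $J$, and then $[X_T]_\ell$. ∎

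## 4. Proofs of Theorems 1 and 2

**Proposition 7.** Let $d\in\mathcal D$, and number the users in any way. There is an allocation $y$ such that $d_1+\dots+d_p\le F_\sigma(y)$ for every $p\le K$ and every ordering $\sigma$ of $[p]$.

*Proof.* Take the levels of Lemma 6, and set $\ell^k_\tau=\Lambda$ for $k\in A_\tau$. Condition on all these levels and on all tops at level $\Lambda$. An empty minimum of levels means $\Lambda$.

Fix $\sigma$. At each time $\tau$, reveal:

- the top of $N_\tau$ at level $\min_{o\in\sigma}\ell^o_\tau$;
- for each $k\in A_\tau\cap\sigma$, the bottom of $Y_{k,\tau}$ at level $\min_{o\text{ before }k}\ell^o_\tau$.

By induction along $\sigma$, these data determine $W_k$ and $[X]_{\ell^k}$ for each $k\in\sigma$. Indeed, by (F3) the earlier users' variables $[X]_{\ell^o}$ supply the missing tops of $Y_k^P$. Lemma 6 then applies to $k$.

Put $\theta^o_\tau=1-\ell^o_\tau/\Lambda$. Counting the revealed values with (F4) gives
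$$\sum_{k\in\sigma}H(W_k)\lesssim2\Lambda\sum_\tau\mathbb E\Big[\max_{o\in\sigma}\theta^o_\tau+\sum_{k\in A_\tau\cap\sigma}\Big(1-\max_{o\text{ before }k}\theta^o_\tau\Big)\Big],\tag{4}$$
where an empty maximum is 0.

Let $\eta^o_\tau=(\theta^o_\tau-\max_{i<o}\theta^i_\tau)^+$, which does not depend on $\sigma$. These numbers are the lengths of disjoint intervals, the $o$-th lying in $[0,\theta^o_\tau]$. So $\max_{o\in S}\theta^o_\tau\ge\sum_{o\in S}\eta^o_\tau$ for every set $S$, with equality for $S=[p]$. Along a subsequence, define
$$y_{A,o}=\lim\frac1n\sum_{\tau:A_\tau=A}\mathbb E\,\eta^o_\tau .$$
This is an allocation. Dividing (4) by $n\log\rho$ proves the claim. ∎

### Proof of Theorem 1

*Converse.* Fix $j$ and $\alpha\le1/2$. Put $j$ first with probability $\alpha$ and last otherwise, and order the other users uniformly at random. Averaging Proposition 7 gives
$$\sum_kd_k\le\sum_A\lambda_A|A|+\sum_{A,o}y_{A,o}\Big(1-\sum_{k\in A}\Pr[o\text{ before }k]\Big).$$
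If $j\notin A$, each probability is at least $\alpha$, so the last factor is at most $(1-\alpha|A|)^+$. If $A=\{j\}$, the factor is $\alpha$. If $j\in A$ and $|A|\ge2$, each probability is at least $1/2$, so the factor is at most 0. This proves that (1) is an upper bound.

*Achievability.* Zero-forcing, with any owner in state $\emptyset$, gives $\sum_A\lambda_A|A|+\lambda_\emptyset$. We improve on it by an exchange, which for $|A|=1$ is the PN/NP scheme of [3].

Let $j\notin A\ne\emptyset$. Take time $z$ in state $A$, owned by $j$. For each $k\in A$, take time $z$ in state $\{j\}$, owned by $k$. The packet sent to $k$ in state $A$ is also sent to $j$ in the time owned by $k$. Every owner then knows its interference. The exchange delivers $(2|A|+1)z$ in place of $2|A|z$, a gain of $z$.

Suppose every $\lambda_{\{j\}}\le s/2$. Lay the singleton states as arcs around a circle of length $s$, and pair antipodal points. Paired points belong to different users. Exchanges then gain $s/2$, which meets the bound at $\alpha=1/2$.

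Otherwise $\lambda_{\{j\}}>s/2$ for some $j$. Spend state $\{j\}$ on exchanges with the nonempty states $A\not\ni j$, in order of increasing size. Let $z_A$ be the amount of state $A$ used. If all these states are used up, the bound is met at $\alpha=0$. If not, state $\{j\}$ runs out at some size $p\ge2$, and $\sum_A|A|z_A=\lambda_{\{j\}}$. With $\alpha=1/p$, the gain is
$$\sum_Az_A=\alpha\lambda_{\{j\}}+\sum_Az_A(1-\alpha|A|)=\alpha\lambda_{\{j\}}+\sum_{\emptyset\ne A\not\ni j}\lambda_A(1-\alpha|A|)^+ .$$
This again meets the bound. ∎

### Proof of Theorem 2

Let $\mathcal P$ be the polytope in the theorem. Both $\mathcal P$ and $\mathcal D$ are compact, convex and downward closed in the nonnegative orthant. So it suffices to compare their maxima of $w\cdot d$ for $w\ge0$.

Number the users so that $w_1\ge w_2\ge w_3\ge w_4=0$, and put
$$B(y)=\sum_{p=1}^3(w_p-w_{p+1})\min_{\sigma\text{ ordering }[p]}F_\sigma(y).$$
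Both maxima are at most $\max_yB(y)$: for $\mathcal P$ by definition, and for $\mathcal D$ by Proposition 7. For each $y$, we construct a point of $\mathcal P\cap\mathcal D$ of weight at least $B(y)$.

View $c_{ok}$ as the capacity of an arc $o\to k$, and put $f_k=\lambda^k+y_k-\sum_oc_{ok}$. Then $F_\sigma$ is $\sum_{k\in\sigma}f_k$ plus the capacity of the arcs that enter $\sigma$ from outside or run backward within it.

Pack each 2-cycle with weight $\min(c_{ok},c_{ko})$. If a directed triangle remains, pack it until one arc is exhausted. Let $\gamma$ be the total packed weight, and let $c'$ be the residual capacities. The users can be ordered so that all residual arcs run forward and each packed cycle has exactly one backward arc. Hence
$$B(y)\le\sum_kw_kf_k+\sum_{k<o}c_{ok}(w_k-w_o)+(w_2-w_3)\min(c_{12},c_{21})+w_3\gamma .$$
On the right, a unit of the 2-cycle on $\{2,3\}$ contributes $w_2$. A unit of any other cycle contributes $w_1$. If cycle $C$ has weight $\gamma_C$, the right side is therefore
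$$\sum_kw_kf_k+\sum_C\gamma_Cw_{\min C}+\sum_{k<o}c'_{ok}(w_k-w_o).\tag{5}$$

Now let user $o$ own time $y_{A,o}$ in state $A$. Send fresh packets to the owners, and to all P users in unowned time. This gives user $k$ the amount $f_k$.

For each cycle $C$, take a packet of size $\gamma_C$ for user $\min C$. For each arc $o\to k$ of $C$, send this packet to $k$ in time owned by $o$. Each owner receives the packet on the preceding arc, so it can cancel it.

Finally, wherever time owned by $o$ has idle P users $k<o$, cancel the ownership and send these users fresh packets. This gains at least the last sum in (5).

The resulting point is achievable and has weight at least $B(y)$. It lies in $\mathcal P$, with the reduced allocation $y'$. Indeed, $F_\sigma(y')$ counts the owned time and the P time of each user of $\sigma$, omitting only P time owned by an earlier user of $\sigma$. Every fresh packet for a user of $\sigma$ occupies counted time. So does every cycle packet credited to $\sigma$, on the arc entering the cycle's first member in $\sigma$. ∎

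## 5. Networks inside the broadcast channel

A *network* is a loopless digraph on $[L]$. An arc $i\to j$ is *forward* if $i<j$ and *backward* otherwise. As in guessing games [11], a backward arc $i\to j$ represents a message that originates at $j$ and is wanted at $i$. A *capacity vector* is $x\in[0,1]^L$ with $x_j=1$ at both ends of every backward arc.

A *code* places an arbitrary $q$-bit message on each backward arc. The nodes, in order, compute their outgoing arcs from their incoming arcs. The value computed for each backward arc must equal its message. We call $x$ *codable* if, for every $\varepsilon>0$, some code uses at most $(x_i+\varepsilon)q$ bits on each arc leaving each node $i$.

### The pattern

There are $4L+1$ users: a user $0$, and users $a_j,b_j,u_j,v_j$ for each node $j$. The period has $6L$ slots. Half are *padding slots*. The others are the *main slots*, in the order $C_1,U_1,V_1,\dots,C_L,U_L,V_L$. The users and slots with index $j$ form *stage* $j$.

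Let $r_j=3(L-j)$, and let $\beta_j$ be the number of backward arcs entering $j$.

| User | Main slots in which it is P | Target $e$ |
|---|---|---|
| $0$ | all | $6L$ |
| $a_j$ | $U_i,V_i$ for $i<j$; $C_i$ for each arc $i\to j$ | $x_j+\beta_j$ |
| $b_j$ | $U_i,V_i$ for $i<j$ | $1-x_j$ |
| $u_j$ | $U_i,V_i$ for $i<j$; $V_j$; all later stages | $r_j+2$ |
| $v_j$ | $U_i,V_i$ for $i<j$; $U_j$; all later stages | $r_j+1$ |

User 0 is N in every padding slot. Every other user is P in as many padding slots as it has N main slots, which is at least one. So all marginals equal $1/2$. The pattern does not depend on $x$. Put $d(x)=e/(6L)$.

User $a_j$ will simulate node $j$. User $b_j$ limits its capacity, and the pair $u_j,v_j$ prevents it from owning any slot except $C_j$.

**Proposition 8.**

(a) If $x$ is codable, then $d(x)\in\mathcal D$.

(b) If $d(x)\in\mathcal D$, there is an almost entropic function $h'$ on the set of arcs such that:

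- **(S1)** the arcs entering any node determine the arcs leaving it;
- **(S2)** each arc leaving $j$ has entropy at most $x_j$;
- **(S3)** the backward arcs are independent, each with entropy 1.

For limit entropy functions such as $h'$, "determine" means that the conditional entropy is zero.

### Proof of (a)

Call $0,u_j,v_j$ the *helpers*. Their *homes* are the padding slots, $U_j$ and $V_j$ respectively. The padding slots count as earliest. Each helper owns its home. Each helper also receives a fresh packet in every main slot after its home, where it is P. This meets the helpers' targets.

Put $x'_j=(x_j+\varepsilon)/(1+\varepsilon)$. User $a_j$ owns a fraction $x'_j$ of $C_j$, and $b_j$ owns the rest. Run many copies of the network code, so that each message fills a fraction $1/(1+\varepsilon)$ of a slot. The message on a backward arc entering $j$ is fresh data for $a_j$. For every arc $i\to j$, send its value to $a_j$ in the part of $C_i$ owned by $a_i$.

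User $a_j$ receives all arcs entering $j$ directly. It can therefore compute and cancel all arcs leaving $j$.

An owner of a main slot must also cancel one packet of each helper with an earlier home. That owner is P in a home slot of that helper, so we send it a copy of the packet there. The helper cancels this copy, since it receives the same packet directly. Thus every owner knows all its interference. Let $\varepsilon\to0$. ∎

### Proof of (b)

Let $Y_{k,t}$ and $N_t$ collect the outputs over all repetitions of slot $t$. Divide the joint entropies of these variables and the messages by $(n/6L)\log\rho$, and pass to a subsequential limit $h$. Conditional entropy vectors are averages of entropy vectors. So $h$, and every function obtained from it by conditioning, is almost entropic.

By Section 3, $h$ has the following properties.

- **(H1)** The messages are independent, and $h(W_k)=e_k$.
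- **(H2)** $h(Y_{k,t})\le1$.
- **(H3)** $Y_k$ determines $W_k$.
- **(H4)** $h((Y_{k_t,t})_{t\in T}\mid J)\le h(N_T\mid J)$. Here $T$ is any set of slots, the $k_t$ are any users, and $J$ consists of messages and outputs outside $T$.

From here on we use only these properties and Shannon's inequalities. By (H1) and (H3), if $J$ consists of messages other than $W_k$, then
$$h(Y_k\mid J,W_k)=h(Y_k\mid J)-e_k.\tag{6}$$

Next, let $S$ be a set of users that are all N in slot $t$. Let $O$ be their outputs outside $t$, so that $Y_S=(O,N_t)$. For every user $k$,
$$h(Y_{k,t}\mid Y_S)\le h(Y_{k,t}\mid O,W_S)\le h(N_t\mid O,W_S)\le1-h(W_S\mid O).\tag{7}$$
The middle step is (H4). The other two hold because $(O,N_t)$ determines $W_S$.

**Step 1: one stage at a time.** We show by induction that $W_0$ and the messages of stages $\le j$ determine all outputs in the padding slots and in stages $\le j$.

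For $j=0$, (6) gives $h(Y_0\mid W_0)=0$. User 0 is N in the padding slots, so (H4) gives the claim.

Now fix $j\ge1$ and drop it from the notation. Let $F$ consist of $W_0$ and the messages of earlier stages, and put $E=(F,W_a,W_b)$. Let $R$ be the $r$ slots of later stages, and let $R_a\subseteq R$ be the $\beta$ slots in which $a$ is P. Put $T=\{C,U,V\}\cup R$. By induction, $F$ determines all outputs outside $T$.

We first claim that
$$h(N_{T\setminus R_a}\mid E)\le r+2-\beta.\tag{8}$$
If $\beta=0$, both $a$ and $b$ see $N_T$, which has entropy at most $r+3$. Apply (6) twice, using $e_a+e_b=1$. If $\beta>0$, then $e_a=1+\beta$, and one application to $a$ suffices.

By (8), (H4) and (H2),
$$h(Y_u\mid E)\le r+2,\qquad h(Y_v\mid E)\le r+2.\tag{9}$$
So $(E,W_u)$ determines $Y_u$, by (6). Since $u$ is N in $C$ and $U$, (H4) shows that $(E,W_u)$ determines all outputs in these two slots. Therefore
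$$r+1=e_v\le h(Y_v\mid E,W_u)\le h(N_V,N_R\mid E,W_u)\le r+1.\tag{10}$$
It follows that $(E,W_u,W_v)$ determines $Y_v$. Since $v$ is N in $V$, it determines all outputs in $V$. This completes the induction.

**Step 2: users $a$ and $b$ are jammed outside $C$.** By (9) and (6), $h(Y_v\mid E,W_v)\le1$. Since $v$ is N in $C$ and $V$, (H4) gives $h(N_C,Y_{u,V}\mid E,W_v)\le1$. Hence
$$r+2=e_u\le h(Y_u\mid E,W_v)\le1+h(N_U\mid E,N_C)+r .$$
So $h(N_U\mid E,N_C)=1$. Combine this with (10), recalling that $(E,W_u)$ determines $N_C$ and $N_U$:
$$h(N_U,N_V,N_R\mid E,N_C)=r+2.\tag{11}$$
These $r+2$ outputs thus have full entropy and are independent of $(E,N_C)$. Comparing with (8) gives
$$h(N_C\mid E)=0.\tag{12}$$

**Step 3: each slot is known to its intended owners.** Apply (7) four times.

- Take $S=\{b\}$ and $t=C$. Then $O$ is determined by $(F,N_U,N_V,N_R)$. By (11), $h(W_b\mid O)=1-x$.
- Take $S=\{a,b\}$ and $t=C$. Then $O$ is determined by the same variables and $\beta$ further outputs. So $h(W_a,W_b\mid O)\ge e_a+e_b-\beta=1$.
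- Take $S=\{u\}$ and $t=U$. By (12), $O$ is determined by $E$ and $r+1$ outputs. So $h(W_u\mid O)\ge1$.
- Take $S=\{v\}$ and $t=V$. Then $O$ is determined by $(E,W_u)$ and $r$ outputs. So $h(W_v\mid O)\ge1$.

Thus, for every user $k$,
$$h(Y_{k,C}\mid Y_b)\le x,\qquad h(Y_{k,C}\mid Y_a,Y_b)=h(Y_{k,U}\mid Y_u)=h(Y_{k,V}\mid Y_v)=0.\tag{13}$$

**Step 4: extracting the network.** Let $D$ consist of $W_0$, all $N_t$ in main slots, and the outputs of each $u_j$ and $v_j$ in the slots after its home. Then
$$h(D)\le6L+3L+\sum_j(2r_j+1)=\sum_ke_k-\sum_j\beta_j.\tag{14}$$

By Step 1, $D$ determines all padding outputs. Each output of $u_j$ or $v_j$ either belongs to $D$ or lies in an earlier helper's home. Induction with (13) shows that $D$ determines these users' outputs and all outputs in the slots $U_j,V_j$. Hence $D$ determines every $Y_{b_j}$. It also determines all of $Y_{a_j}$ except the variables $Y_{a_j,C_i}$ for arcs $i\to j$.

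Attach $Y_{a_j,C_i}$ to the arc $i\to j$, and put $h'=h(\cdot\mid D)$. Then (13) gives (S1) and (S2).

By (S1) and induction on the nodes, $D$ and the backward arcs determine all arcs. They therefore determine all outputs and all messages. By (14), the backward arcs have joint $h'$-entropy at least $\sum_j\beta_j$, which is their number. With (H2), this gives (S3). ∎

## 6. Proofs of Theorem 3 and Corollary 4

Encoding entropy vectors in networks goes back to Chan and Grant [12]. The masks below, which turn multicast demands into unicast demands, adapt devices of [13,14].

### The network

A *link* of capacity $c$ is a pair of nodes joined by an arc. The first node receives the link's inputs and has capacity $c$. The second feeds the link's recipients. Every node other than the first node of a link has capacity 1. The link's *value* is the arc joining the pair.

A *test* is a pair $t=(S,T)$ of subsets of $[m]$ of one of two kinds: either $S=\emptyset\ne T$, or $S$ is nonempty and proper and $T=[m]\setminus S$.

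The messages are $Z_1,\dots,Z_m$, and a *key* $\kappa_{i,t}$ for each test $t=(S,T)$ and each $i\in T$. Each message has its own source node. For $g\in Q_m$, the links are:

- $m$ *common links*, each of capacity $1-g([m])/m$, fed by all the $Z_i$. Their joint value is $\Phi$.
- For each test $t$, a *private link* $\Pi_t$ of capacity $g(S\cup T)-g(S)$, fed by all the $Z_i$.
- For each $i$, a *mask* of capacity 1, fed by $Z_i$ and all keys $\kappa_{i,\cdot}$.

The sinks are:

- For each $i$, a sink that receives mask $i$ and all keys $\kappa_{i,\cdot}$, and wants $Z_i$.
- For each test $t$, a sink that receives $\Phi$, $\Pi_t$ and $Z_S$. For each $i\in T$, it also receives mask $i$ and the keys $\kappa_{i,t'}$ with $t'\ne t$, and it wants $\kappa_{i,t}$.

Number the sources first, then the links, then the sinks. Each message is the backward arc from its unique sink to its source. The digraph depends only on $m$. The capacity vector $x(g)$ is an injective rational affine function of $g$, and so is $d(g):=d(x(g))$.

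### If $d(g)\in\mathcal D$, then $g$ is almost entropic

Take $h'$ from Proposition 8(b). Fix a test $t=(S,T)$, and put $J=(\Phi,\Pi_t,Z_S)$, which is determined by $Z_{[m]}$. Let $\kappa$ be the family of all keys $\kappa_{i,t'}$ with $i\in T$, and let $\nu$ be their number.

Besides $J$, the sink of $t$ receives exactly $\nu$ masks and keys, each of entropy at most 1. Together with $J$, these determine $\kappa$. By (S1) at the sinks of the $Z_i$, they then determine $Z_T$. By (S3),
$$h'(J,Z_T)+\nu=h'(J,Z_T,\kappa)\le h'(J)+\nu .$$
So $J$ determines $Z_T$.

Define the almost entropic function $f(S)=h'(Z_S\mid\Phi)$. For every test, we obtain
$$f(S\cup T)-f(S)\le h'(\Pi_t)\le g(S\cup T)-g(S).$$
Tests of the first kind give $f\le g$. Also $f([m])\ge m-h'(\Phi)\ge g([m])$. Tests of the second kind then give $f\ge g$. Hence $g=f\in\overline\Gamma{}^*_m$.

### If $g$ is almost entropic, then $d(g)\in\mathcal D$

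Fix a small $\varepsilon>0$. Choose $\xi_1,\dots,\xi_m$ with a rational joint law such that $|H(\xi_S)-(1-\varepsilon)g(S)|\le\varepsilon$ for all $S$. Then $H(\xi_i)\le1$ and $|H(\xi_S)-g(S)|\le2\varepsilon$.

Let $q$ be a large multiple of the denominators. Let $\mathcal A$ be the set of length-$q$ sequences with exactly this empirical law. Standard type counting gives $|\mathcal A|=2^{qH(\xi_{[m]})-o(q)}$. It also shows that fixing the $S$-components leaves at most $2^{qH(\xi_T\mid\xi_S)}$ values for the $T$-components. Each single component takes at most $2^q$ values, so we may regard $\mathcal A$ as a subset of $(\mathbb F_2^q)^m$.

Take $\lceil mq\,2^{mq}/|\mathcal A|\rceil$ independent random translates of $\mathcal A$. They miss a given point with probability at most $e^{-mq}$. So some such family covers $(\mathbb F_2^q)^m$. Use the following code.

- $\Phi$ names a translate containing $(Z_1,\dots,Z_m)$. This takes at most $q(m-g([m])+2\varepsilon)+o(q)$ bits, split evenly among the common links.
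- $\Pi_t$ names $Z_T$ among the values consistent with $\Phi$ and $Z_S$. This takes at most $q(g(S\cup T)-g(S)+4\varepsilon)+1$ bits.
- Mask $i$ equals $Z_i+\sum_t\kappa_{i,t}$.

The sink of $Z_i$ subtracts the keys. The sink of a test recovers $Z_T$, and then its missing keys. So $x(g)$ is codable, and Proposition 8(a) completes the proof of Theorem 3. ∎

### Proof of Corollary 4

**Part 1.** Given an integer set function $f$ on $[m]$, put $g=f/\max(1,f([m]))$. If $g\notin Q_m$, then $f$ is not almost entropic. Otherwise $f$ is almost entropic exactly when $d(g)\in\mathcal D$. An algorithm for DoF membership would therefore contradict [9].

**Part 2.** For $m=4$ there are 29 tests and 60 keys. This gives 64 sources, 37 links and 33 sinks, so $L=171$ and $K=685$. If $\mathcal D$ were a polytope, then $\overline\Gamma{}^*_4\cap Q_4$ would be one. This set generates the cone $\overline\Gamma{}^*_4$, which is not polyhedral [8].

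**Part 3.** In a linear scheme, as defined in [5], the messages are complex vectors. The input is a linear function of them, with coefficients depending on the CSIT. Each user must almost surely be able to recover its vector from its noiseless outputs. The DoF are the message dimensions per channel use.

Suppose $d(g)$ is a limit of such schemes. Define $h$ as in Section 5, with the expected rank of the corresponding linear forms in place of entropy. Properties (H1)–(H3) are immediate. For (H4), fix all channels except the unknown ones in the slots $T$. A nonzero minor vanishes only on a null set. So the rank of $(J,N_T)$ almost surely equals its maximum over all values of those channels, and these values include the channels of the users $k_t$.

The rest of the proof applies unchanged, and gives $g(S)=h(Z_S\mid D,\Phi)$. So $g$ is a limit of nonnegative combinations of rank functions of subspaces, taken in quotient spaces. Such functions satisfy Ingleton's inequality [15]:
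$$I(1;2)\le I(1;2\mid3)+I(1;2\mid4)+I(3;4).$$

Now let $\xi_3,\xi_4$ be independent fair bits, and let $\xi_1=\xi_3\wedge\xi_4$ and $\xi_2=\xi_3\vee\xi_4$. The right side vanishes and the left side is positive. Let $g\in Q_4$ be half the entropy vector of these variables. Then $d(g)\in\mathcal D$ by Theorem 3, but $d(g)$ is not a limit of linear schemes. ∎
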